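\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title{\Large On the distance from a Gaussian random matrix to a multiple eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be an $n\times n$ matrix of independent standard Gaussian variables, and let $w(G)$ be its distance to the set of matrices with a multiple eigenvalue. We prove that
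\begin{equation*}
\lim_{n\to\infty}\PP(n\,w(G)>t)=\begin{cases}\exp(-t^{2}) & \text{for complex entries,}\\ \exp\big(-\sqrt{2/\pi}\,t-t^{2}/2\big) & \text{for real entries.}\end{cases}
\end{equation*}
This gives the limit law of Demmel's condition number for the eigenvalue problem, the counterpart of Edelman's law for matrix inversion. We also find the expected number of real level crossings of a real Gaussian pencil and show that it is asymptotic to $n$. The proofs combine the Schur decomposition with a recursion for the resolvent of a Hessenberg matrix.
\end{abstract}

\section{Introduction}
The sensitivity of a non-symmetric eigenvalue problem has been measured since the work of Wilkinson \cite{W72} by the quantity
\begin{equation}
w(G)=\min\{\|E\| : E\in\C^{n\times n},\ G+E\text{ has a multiple eigenvalue}\},
\end{equation}
now called the \textit{Wilkinson distance}. It has the same value in the operator and Frobenius norms \cite{ABBO11}; see \cite{NP26} for a recent survey. In 1988 Demmel \cite{D88} proposed to quantify how often a numerical problem is difficult through the distribution of the distance from a random input to the ill-posed inputs. Matrix inversion and the eigenvalue problem were two of his main examples. The natural model is the \textit{Ginibre ensemble} \cite{G65}, in which the entries of $G$ are independent standard real or complex Gaussians, with $\E|G_{ij}|^{2}=1$.

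For inversion the relevant distance is the least singular value $s_{\min}$. Edelman \cite{E88} proved that $\PP(\sqrt n\,s_{\min}>t)$ tends to $e^{-t^{2}}$ in the complex case and to $e^{-t-t^{2}/2}$ in the real case. Our main result is the corresponding law for the eigenvalue problem.

\begin{theorem}\label{th:w}
For every $t>0$,
\begin{equation}\label{law}
\lim_{n\to\infty}\PP(n\,w(G)>t)=\begin{cases}\exp(-t^{2}) & \text{if $G$ is complex,}\\ \exp\big(-\sqrt{2/\pi}\,t-t^{2}/2\big) & \text{if $G$ is real.}\end{cases}
\end{equation}
\end{theorem}

Since $\|G\|_F/n\to1$, Demmel's condition number $\|G\|_F/w(G)$ is of order $n^{2}$, and \eqref{law} determines its limit law. Earlier estimates come from volumes of tubes around algebraic varieties \cite{D88,BCL08} and from pseudospectral shattering \cite{BGKS23,JSS21}. They give polynomial bounds, in several cases for much more general inputs, but no limiting distribution. For real matrices even the order $1/n$ appears to be new.

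We obtain theorem \ref{th:w} from a description of the pseudospectrum $\sigma_\epsilon(G)=\{z:\|(z-G)^{-1}\|\ge1/\epsilon\}$. Each of its connected components contains an eigenvalue. By a theorem of Alam and Bora \cite{AB05}, $w(G)$ is the supremum of those $\epsilon$ for which there are $n$ components. So theorem \ref{th:w} follows by taking the probability of the value zero in the next result.

\begin{theorem}\label{th:poi}
Let $K_n(t)$ be the number of components of $\sigma_{t/n}(G)$, with $t>0$ fixed. Then as $n\to\infty$,
\begin{equation}
n-K_n(t)\overset{d}{\to}\begin{cases}\mathrm{Poi}(t^{2}) & \text{if $G$ is complex,}\\ \mathrm{Poi}(\sqrt{2/\pi}\,t)+2\,\mathrm{Poi}(t^{2}/2) & \text{if $G$ is real,}\end{cases}
\end{equation}
where the Poisson variables are independent.
\end{theorem}

In the real case the first variable counts mergers on the real axis, and the second counts mergers in the upper half-plane. The constant $t^2$ reflects the degree $n(n-1)$ of the discriminant. The constant $\sqrt{2/\pi}$ reflects the volume of its real zero set, which the degree does not determine. By Crofton's formula this volume is proportional to the mean of the number $\mathcal C_n$ of \textit{real level crossings}, that is, of $\theta\in\R$ for which $G+\theta G'$ has a multiple eigenvalue, where $G,G'$ are independent real Ginibre matrices. These crossings were studied in \cite{GSZ19}, and the usual square root law would predict $\E\,\mathcal C_n=\sqrt{n(n-1)}$. This is false for $n=3$ but true asymptotically. (For symmetric matrices the volume was found in \cite{BKL18}.)

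\begin{theorem}\label{th:cross}
Let $M$ be a real Ginibre matrix of size $n-2$ and $\xi$ an independent standard Gaussian row vector. Then
\begin{equation}\label{cross}
\E\,\mathcal C_n=\frac{\sqrt{2/\pi}}{(n-2)!}\int_\R e^{-x^{2}}\,\E\Big[\det(x-M)^{2}\sqrt{1+\|\xi(x-M)^{-1}\|^{2}}\Big]dx.
\end{equation}
In particular $\E\,\mathcal C_3=\frac{2\sqrt3}{\pi}\big(1+\frac{3}{\sqrt2}\arcsin\frac1{\sqrt3}\big)\approx2.542>\sqrt6$, and $\E\,\mathcal C_n\sim n$ as $n\to\infty$.
\end{theorem}

The proofs use the method of moments, applied to pairs of close eigenvalues. Perturbation theory suggests that two eigenvalues with gap $g$ and condition number $\kappa$ merge at $\epsilon\approx g/(4\kappa)$. The two quantities have been studied separately, and this is the work closest to ours. Poisson limits for the smallest gaps were proved by Shi and Jiang \cite{SJ12} for complex matrices, and by Lopatto and Meeker \cite{LM24} for real matrices away from the real axis. The law of one condition number was found by Bourgade and Dubach \cite{BD20} and by Fyodorov \cite{F18}. We need the joint law of the gaps and condition numbers of several exceptional pairs, including pairs on the real axis. We also need a resolvent bound, uniform in the plane, which shows that components merge in no other way.

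\section{Close eigenvalues and characteristic polynomials}
This section recalls two exact formulae and derives from them the estimates used later. We write $(\beta,\F)=(1,\R)$ or $(2,\C)$ for the two ensembles, and $\|\cdot\|,\|\cdot\|_F,\|\cdot\|_1$ for the operator, Frobenius and trace norms. A simple eigenvalue $\lambda$ of a matrix $X$ has spectral projector $P_\lambda$ and condition number $\kappa_X(\lambda)=\|P_\lambda\|$. The letter $M$ denotes an $m\times m$ Ginibre matrix over $\F$, and
\[
p(z)=\det(z-M),\qquad R(z)=(z-M)^{-1}.
\]
To \textit{bias} a law by $W\ge0$ is to multiply it by $W/\E W$. Constants $C,c$ do not depend on $n$, and $O_P,o_P$ refer to bounds in probability.

\begin{definition}
A \textit{list} $\Lambda$ is a tuple of distinct complex numbers, with non-negative imaginary parts if $\beta=1$. We obtain $\hat\Lambda$ by adjoining the conjugates of the non-real entries if $\beta=1$, and put $\hat\Lambda=\Lambda$ if $\beta=2$. We set
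\[
d=|\hat\Lambda|,\qquad m=n-d,\qquad W_\Lambda=\prod_{\mu\in\hat\Lambda}|p(\mu)|^{\beta}.
\]
A \textit{pair} $(\lambda,\lambda')$ has gap $g=|\lambda-\lambda'|\le1$ and is of one of two types.
\begin{itemize}
\item \textit{Axial} ($\beta=1$ only): either $\lambda<\lambda'$ are real, or $\lambda'=\bar\lambda$ and $\Im\lambda>0$. Its centre is $\zeta=\Re\lambda$ and its index is $a=2$.
\item \textit{Planar}: $\Re\lambda<\Re\lambda'$, and if $\beta=1$ both points lie in the open upper half-plane. Its centre is $\zeta=\lambda$ and its index is $a=4$.
\end{itemize}
Any $k$ disjoint pairs form a list, a conjugate pair supplying one entry, and then $W_\Lambda=\prod_i|p(\lambda_i)p(\lambda_i')|^{a_i/2}$.
\end{definition}

For $\beta=2$ put $Z_n=\pi^n\prod_{j<n}j!$ and $\omega(\lambda)=e^{-|\lambda|^2}$. For $\beta=1$ put $Z_n=2^{n(n+1)/4}\prod_{j\le n}\Gamma(j/2)$, $\omega(x)=e^{-x^2/2}$ for real $x$, and $\omega(x+iy)=2e^{y^2-x^2}\mathrm{erfc}(\sqrt2y)$ for $y>0$. Let $\Delta$ be the Vandermonde determinant. The law of the Schur form, with the first $d$ eigenvalues split off, is as follows.

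\begin{theorem}[Ginibre \cite{G65}, Edelman \cite{E97}]\label{th:schur}
Let $F(G,\Lambda)\ge0$ be invariant under unitary (for $\beta=1$, orthogonal) conjugation of $G$. Summing over lists of eigenvalues of $G$ of a given length, and for $\beta=1$ with a given pattern of real entries,
\begin{equation}\label{palm}
\E\sum_\Lambda F(G,\Lambda)=\int\rho(\Lambda)\,\E_\Lambda F(T,\Lambda)\,d\Lambda,\qquad
\rho(\Lambda)=\frac{Z_m}{Z_n}|\Delta(\hat\Lambda)|^\beta\prod_{\lambda\in\Lambda}\omega(\lambda)\;\E W_\Lambda .
\end{equation}
Under $\PP_\Lambda$ we have $T=\left(\begin{smallmatrix}A&B\\0&M\end{smallmatrix}\right)$ with $A,B,M$ independent, $B$ standard Gaussian and $M$ biased by $W_\Lambda$. The $d\times d$ matrix $A$ is block upper triangular, with independent diagonal blocks and independent standard Gaussians above them. The block of $\lambda\in\Lambda$ is the scalar $\lambda$, unless $\beta=1$ and $\lambda=x+iy$ with $y>0$. In that case it is $D=\left(\begin{smallmatrix}x&b\\-c&x\end{smallmatrix}\right)$, where $b>c>0$, $bc=y^2$, and $\eta=b-c$ has density proportional to $\eta e^{-\eta^2/2}(\eta^2+4y^2)^{-1/2}$.
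\end{theorem}

If $\alpha$ is a unit left eigenvector of $A$ for $\lambda$, then $(\alpha,\alpha BR(\lambda))$ is a left eigenvector of $T$. Hence
\begin{equation}\label{kappa}
\kappa_T(\lambda)=\kappa_A(\lambda)\sqrt{1+\|\alpha BR(\lambda)\|^2}.
\end{equation}
The block $D$ has left and right eigenvectors $(i\sqrt c,\sqrt b)$ and $(\sqrt b,i\sqrt c)^{T}$ for $x+iy$, so $\kappa_D=(1+\eta^2/4y^2)^{1/2}$. The moments of $\eta$ are bounded uniformly in $y$. Applying \eqref{kappa} inside $A$, we see that for a single pair $g\kappa_A(\lambda)$ has uniformly bounded moments, provided that $\Im\zeta\ge2$ in the planar case with $\beta=1$.

Write $\exp_N(x)=\sum_{j\le N}x^j/j!$. The next formulae are the correlation functions of non-real eigenvalues, divided by the prefactor in \eqref{palm} and continued as polynomial identities.

\begin{theorem}[\cite{SW08,BS09} for $\beta=1$, \cite{AV03} for $\beta=2$]\label{th:pf}
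Let $m=n-d$, with $d$ even if $\beta=1$. Then
\begin{align}
\E\prod_{i=1}^dp(z_i)&=\frac{Z_n}{Z_m}\,\frac{\mathrm{Pf}\,[(z_j-z_i)\exp_{n-2}(z_iz_j)]}{(2\sqrt{2\pi})^{d/2}\,\Delta(z)}&&(\beta=1),\label{pf}\\
\E\prod_{i=1}^dp(z_i)\overline{p(z_i')}&=\frac{Z_n}{Z_m}\,\frac{\det[\exp_{n-1}(z_i\overline{z_j'})]}{\pi^d\,\Delta(z)\overline{\Delta(z')}}&&(\beta=2).\label{det}
\end{align}
\end{theorem}

A sequence of lists of $k$ pairs is \textit{separated} if $n^{-1}\le g_i\le n^{-1/5}$ and $\zeta_i/\sqrt n\to s_i$, where the $s_i$ are distinct points of the open unit disc, with $\Im s_i>0$ for planar pairs when $\beta=1$. We then write $\Q$ for the law of $M$ biased by $\prod_i|p(\zeta_i)|^{a_i}$.

\begin{lemma}\label{lem:pairs}
Let $\Lambda$ consist of $k$ pairs.

(i) Uniformly in $\Lambda$, we have $\rho(\Lambda)\le C\prod_ig_i^{a_i/2}$. Moreover, for $g_1\le\varrho\le1$,
\begin{equation}\label{third}
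\rho(\Lambda)\,\PP_\Lambda(M\text{ has an eigenvalue within $\varrho$ of }\zeta_1)\le C\varrho^{a_1}\prod_ig_i^{a_i/2}.
\end{equation}

(ii) For separated lists $\rho(\Lambda)\sim\prod_i\rho_i$, where $\rho_i$ equals $g_i/(2\sqrt{2\pi})$ for two real points, $g_i/\sqrt{2\pi}$ for a conjugate pair, and $g_i^2/\pi^2$ for a planar pair. The total variation distance between $\Q$ and the law of $M$ under $\PP_\Lambda$ tends to zero.
\end{lemma}

\begin{proof}
Write $zz'=ve^{i\theta}$ with $v=|zz'|$. Clearly $|\exp_N(zz')|\le e^v$. The terms $v^j/j!$ are unimodal and at most $Ce^v/\sqrt v$, so summation by parts gives $\sqrt v\,|1-e^{i\theta}|\,|\exp_N(zz')|\le Ce^v$. Now
\[
|z-\bar z'|^2=(|z|-|z'|)^2+v|1-e^{i\theta}|^2,\qquad |z-z'|\le|z-\bar z'|+2\min(|\Im z|,|\Im z'|).
\]
It follows that $|(z-z')\exp_N(zz')|\le CJ(z)J(z')$, where $J(z)=(1+|\Im z|)^{1/2}e^{|z|^2/2}$. The logarithm of the modulus of \eqref{pf} is plurisubharmonic, so it is at most its average over a unit polydisc. This yields
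\begin{equation}\label{upper}
\Big|\E\prod_{i=1}^dp(z_i)\Big|\le C\frac{Z_n}{Z_m}\prod_iJ(z_i)\prod_{i<j}(1+|z_i-z_j|)^{-1}
\end{equation}
at all points, coincident or not. For $\beta=2$ the same argument bounds $\E\prod_i|p(z_i)|^2$ by $C(Z_n/Z_m)\prod_ie^{|z_i|^2}\prod_{i<j}(1+|z_i-z_j|)^{-2}$.

Define $f_i(z)=p(z)\exp(-\bar\zeta_iz+|\zeta_i|^2/2)$ and $S_i=\sup_{|z-\zeta_i|\le2}|f_i(z)|$. Then $|f_i(z)|\asymp|p(z)|e^{-|z|^2/2}$ for $|z-\zeta_i|\le3$, and $f_i$ is $S_i$-Lipschitz on $|z-\zeta_i|\le1$. Define $c_\Lambda$ by
\begin{equation}\label{cl}
\rho(\Lambda)=c_\Lambda\,\E\prod_i|f_i(\lambda_i)f_i(\lambda_i')|^{a_i/2}.
\end{equation}
By subharmonicity $S_i^{a_i}\le C\int_{|z-\zeta_i|\le3}|f_i|^{a_i}$. The $a_i$ are even, so \eqref{upper} and its complex version apply to the product of the integrands. For $\beta=1$ we have $\omega(x)J(x)=1$ on $\R$ and $\omega(\lambda)J(\lambda)^2\le C$ off $\R$. Therefore
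\begin{equation}\label{sup}
c_\Lambda\,\E\prod_iS_i^{a_i}\le C\prod_{\{\mu,\mu'\}\subset\hat\Lambda}\min(1,|\mu-\mu'|)^\beta\le C\prod_ig_i^{a_i/2}.
\end{equation}
This proves (i), since a zero of $p$ within $\varrho$ of $\zeta_1$ forces $|f_1(\lambda_1)|,|f_1(\lambda_1')|\le2\varrho S_1$.

For (ii), we may remove the absolute values at the real pairs in \eqref{cl}, or replace the whole product by $\prod_i|f_i(\zeta_i)|^{a_i}$. Either step changes the product by at most $C\max_ig_i\prod_iS_i^{a_i}$. By \eqref{sup} it therefore suffices to prove the stated asymptotics with those absolute values removed, when theorem \ref{th:pf} applies. After normalizing each entry by $e^{-(|\mu|^2+|\mu'|^2)/2}$, we may replace $\exp_N$ by $\exp$ with error $O(e^{-cn})$. Entries linking different pairs are also $O(e^{-cn})$, so the Pfaffian or determinant factorizes. With $y,y'$ the imaginary parts of $\lambda,\lambda'$, the factors are
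\[
\frac{g\,e^{-g^2/2}}{2\sqrt{2\pi}},\qquad \frac{g\,e^{2y^2}\mathrm{erfc}(\sqrt2y)}{\sqrt{2\pi}},\qquad \frac{1-e^{-g^2}}{\pi^2}
\]
for a real pair, a conjugate pair and a pair with $\beta=2$. For a planar pair with $\beta=1$ the factor is
\[
\frac{\omega(\lambda)\omega(\lambda')}{8\pi}e^{|\lambda|^2+|\lambda'|^2}\big(4yy'-(4yy'+g^2)e^{-g^2}\big)\sim\frac{g^2}{\pi^2},
\]
because $\omega(\lambda)e^{|\lambda|^2}\sim\sqrt{2/\pi}/y$ as $y\to\infty$.
\end{proof}

We next bound the resolvent under a biased law by exposing one row at a time, as was done without bias in \cite{SST06}. If $\phi$ is a complex affine function of a log-concave random vector, then its $L^q$ means for $q>-1$, including the geometric mean, are comparable with constants depending only on $q$ \cite{Gu99}. Let $W=\prod_j|\phi_j|^{\theta_j}$, with a fixed number of factors and fixed $\theta_j\ge0$. The inequalities of H\"older and Jensen then give
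\begin{equation}\label{row}
\E W\asymp\prod_j(\E|\phi_j|^2)^{\theta_j/2},\qquad \E[WF]\le C\,\E W\,(\E F^2)^{1/2}.
\end{equation}
This applies conditionally to any row of $M$, because $p(z)$ is affine in that row.

\begin{lemma}\label{lem:res}
Let $M$ be biased by $W=\prod_j|p(z_j)|^{\theta_j}$, where $\theta_j\ge0$. Uniformly in the points $z_j$:

(i) $\E\|R(z_1)\|_F^q\le Cm^{q/2}$ for $0<q<\theta_1+1$.

(ii) For $K\ge4$, the sum of the squared singular values of $R(z_1)$, omitting the $K$ largest, has expectation at most $Cm/K$.
\end{lemma}

\begin{proof}
(i) If $\xi\in\F^m$ is an independent standard Gaussian vector, then $\|R\|_F^q\le C\E_\xi\|R\xi\|^q$. The law of $M$ is invariant under conjugation, so it suffices to bound $\E\|R(z_1)e_1\|^q$ by a constant. Condition on rows $2,\dots,m$, and let $\nu$ be a unit vector annihilated by these rows of $z_1-M$. Then $(z_1-M)\nu=\phi e_1$, where $\phi$ is affine in the first row and has variance one before biasing. We have $\|R(z_1)e_1\|=1/|\phi|$, and $p(z_1)$ is a multiple of $\phi$. As $\theta_1-q>-1$, H\"older's inequality and \eqref{row} bound the conditional expectation of $W|\phi|^{-q}$ by $C(\E|\phi|^2)^{-q/2}\le C$ times that of $W$.

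(ii) Delete $K$ rows of $z_1-M$. By interlacing and the negative second moment identity \cite{TV10}, the sum is at most $\sum_i\mathrm{dist}_i^{-2}$, where $\mathrm{dist}_i$ is the distance from a remaining row to the span of the other remaining rows. Let $\Pi$ be the projector, of rank $K+1$, onto the orthogonal complement of that span. Before biasing, $\mathrm{dist}_i^2$ stochastically dominates half a chi-squared variable with $K+1$ degrees of freedom. This follows from Anderson's inequality, using for $\beta=1$ that $\Re\Pi\ge\Pi/2$ has at least $K+1$ eigenvalues $\ge1/2$. Thus $\E\,\mathrm{dist}_i^{-4}\le CK^{-2}$ before biasing, and \eqref{row} finishes the proof.
\end{proof}

Combining (i) with \eqref{kappa}, we find that if $W_\Lambda$ contains the factor $|p(\lambda)|^\theta$, then
\begin{equation}\label{kmom}
\E_\Lambda\kappa_T(\lambda)^q\le Cn^{q/2}\,\E_\Lambda\kappa_A(\lambda)^q,\qquad0<q<\theta+1.
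\end{equation}

\section{Asymptotic analysis}
We state two propositions, deduce the theorems from them, and then prove them. Fix $r=n^{-1/7}$. Call a pair of eigenvalues \textit{regular} if no other eigenvalue lies within $r$ of $\zeta$, and
\[
\|P_\lambda+P_{\lambda'}\|\le n^{0.65},\qquad g\kappa(\lambda)\ge\sqrt n/\log n.
\]

\begin{proposition}\label{prop:marks}
Consider separated lists of $k$ pairs. Let $b_i$ be a standard Gaussian variable and $\xi_i$ a standard Gaussian row vector, both real if pair $i$ is axial and complex if it is planar. Let $U_i$ have the law of $|b_i|$ biased by $|b_i|^{a_i}$. Take all of these independent of each other and of $M$. Then, jointly in $i$,
\begin{align}
\|\xi_iR(\zeta_i)\|/\sqrt n&\overset{d}{\to}\sqrt{1-|s_i|^2}\,/U_i&&\text{under }\Q,\label{m1}\\
g_i\kappa_T(\lambda_i)/\sqrt n&\overset{d}{\to}Y_{s_i}:=|b_i|\sqrt{1-|s_i|^2}\,/U_i&&\text{under }\PP_\Lambda.\label{m2}
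\end{align}
All $k$ pairs are regular with $\PP_\Lambda$-probability tending to one.
\end{proposition}

\begin{proposition}\label{prop:global}
With probability tending to one, no disc of radius $r$ contains three eigenvalues of $G$, every eigenvalue has $\kappa_G(\lambda)\le n^{0.84}$, and for all $z\in\C$,
\begin{equation}\label{global}
\Big\|(z-G)^{-1}-\sum_{|z-\lambda|<r}\frac{P_\lambda}{z-\lambda}\Big\|\le n^{0.98}.
\end{equation}
\end{proposition}

We use freely that, with probability tending to one, $\|G\|\le3\sqrt n$ and the spectral radius is $(1+o(1))\sqrt n$ \cite{BY86}.

\begin{proof}[Proof of theorems \ref{th:w} and \ref{th:poi}]
\textit{Counting pairs.} For a pair of eigenvalues put
\[
s=\zeta/\sqrt n,\qquad\tau=n^{1/4}g,\qquad h=\frac{ng}{4\kappa_G(\lambda)}=\frac{\tau^2}{4g\kappa_G(\lambda)/\sqrt n}.
\]
Let $ds$ denote length if $a=2$ and area if $a=4$. By lemma \ref{lem:pairs}, the intensity of pairs of index $a$ is at most $C\tau^{a-1}d\tau\,ds$, and the joint intensity of $k$ disjoint pairs is bounded by the product. At separated centres the joint intensity converges to the product of the measures $c_a\tau^{a-1}d\tau\,ds$, where $c_2=1/\sqrt{2\pi}$ and $c_4=1/\pi$. Real and conjugate pairs each contribute half of $c_2$.

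Let $\Omega_2=(-1,1)$, and let $\Omega_4$ be the unit disc if $\beta=2$ and its upper half if $\beta=1$. Fix $\delta,L>0$, and let $\Omega_a^\delta$ consist of the points of $\Omega_a$ at distance at least $\delta$ from its boundary. A pair is \textit{in range} if $s\in\Omega_a^\delta$ and $\tau\le L$. Let $N_a(t)$ count the regular pairs of index $a$ that are in range and have $h\le t$. Distinct such pairs are disjoint, so \eqref{palm} computes the joint factorial moments of $N_2(t)$ and $N_4(t)$. By proposition \ref{prop:marks} and dominated convergence, these tend to the moments of independent Poisson variables with means
\[
c_a\int_{\Omega_a^\delta}\int_0^L\tau^{a-1}\,\PP(\tau^2\le4tY_s)\,d\tau\,ds.
\]
In the same way, the expected number of non-regular pairs in range tends to zero. As $\delta\to0$ and $L\to\infty$, the means tend to
\[
\mu_a(t)=\frac{c_a}{a}(4t)^{a/2}\int_{\Omega_a}\E Y_s^{a/2}\,ds,\qquad \E Y_s^{a/2}=(1-|s|^2)^{a/4}\,\frac{(\E|b|^{a/2})^2}{\E|b|^a}.
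\]
The last fraction is $2/\pi$ for $a=2$ and $1/2$ for $a=4$. Hence $\mu_2(t)=\sqrt{2/\pi}\,t$, while $\mu_4(t)$ equals $t^2$ for $\beta=2$ and $t^2/2$ for $\beta=1$.

\textit{Only pairs in range can merge.} Put $\epsilon=t/n$ and work on the event of proposition \ref{prop:global}. The sum in \eqref{global} has at most two terms. So $\sigma_\epsilon(G)$ is covered by the closed discs with centres $\lambda$ and radii $3\epsilon\kappa_G(\lambda)\le3tn^{-0.16}=o(r)$. No three of these discs have a connected union. If two of them meet, their centres form a pair or the conjugate of a planar pair, since otherwise complex conjugation would give a third eigenvalue nearby. Such a pair satisfies
\begin{equation}\label{meet}
g\le6\epsilon\max(\kappa_G(\lambda),\kappa_G(\lambda')).
\end{equation}
For $\beta=1$, the expected number of planar pairs with $\Im\zeta\le2$, $|\zeta|\le3\sqrt n$ and $g\le6tn^{-0.16}$ is $O(n^{0.5-0.64})$, so we may ignore them. For all other pairs we apply \eqref{kmom} with $q=(a+1)/2$, to either member of the pair. It gives $\E_\Lambda(g\kappa_T)^q\le Cn^{q/2}$, so \eqref{meet} has $\PP_\Lambda$-probability at most $C\min(1,\tau^{-a-1})$. Integrating against $C\tau^{a-1}d\tau\,ds$ over $|s|\le1+\delta$, we conclude that the probability that some pair out of range satisfies \eqref{meet} is at most $C(\delta+1/L)+o(1)$.

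\textit{The merging criterion.} Take a regular pair in range and let $|z-\lambda|\le Cn^{-0.16}$. The sum in \eqref{global} is then
\[
\frac{(\lambda-\lambda')P_\lambda+(z-\lambda)(P_\lambda+P_{\lambda'})}{(z-\lambda)(z-\lambda')}.
\]
The first term of the numerator has norm $g\kappa_G(\lambda)\ge\sqrt n/\log n$, and the second has norm $O(n^{0.49})$. Therefore
\[
\|(z-G)^{-1}\|=(1+o(1))\frac{g\kappa_G(\lambda)}{|z-\lambda||z-\lambda'|}+o(n).
\]
The denominator is at most $g^2/4$ on the segment $[\lambda,\lambda']$ and at least $g^2/4$ on its perpendicular bisector. Fix $\varepsilon>0$ and let $n$ be large. If $h\le t-\varepsilon$, the segment lies in $\sigma_\epsilon(G)$ and the two eigenvalues share a component. If $h>t+\varepsilon$, the bisector misses $\sigma_\epsilon(G)$ inside the two discs, and they do not.

So outside an event of probability $C(\delta+1/L)+o(1)$, the number of merged pairs of index $a$ lies between $N_a(t-\varepsilon)$ and $N_a(t+\varepsilon)$. Each merged pair removes one component, and for $\beta=1$ a planar pair removes another in the lower half-plane. Letting $n\to\infty$, then $\varepsilon,\delta\to0$ and $L\to\infty$, proves theorem \ref{th:poi} and hence theorem \ref{th:w}.
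\end{proof}

\begin{proof}[Proof of theorem \ref{th:cross}]
The real matrices with a multiple eigenvalue form a cone. Outside a set of codimension two it is a smooth hypersurface $\Sigma$, whose points have one real Jordan block of size two and otherwise simple spectrum. By Crofton's formula $\E\,\mathcal C_n=\sqrt{2\pi}\int_\Sigma\varphi$, where $\varphi$ is the Ginibre density. Near $\Sigma$ the function $\Theta=(\lambda-\lambda')^2$ is smooth and defines $\Sigma$. Since $d\lambda=\mathrm{Tr}(P_\lambda\,dG)$ and $P_\lambda+P_{\lambda'}$ is locally bounded, we have $|\nabla\Theta|=4g\kappa_G(\lambda)+O(g)$.

Let $F$ be continuous and invariant under conjugation, with compact support in such a neighbourhood of $\Sigma$. The coarea formula gives
\[
\int_\Sigma F\varphi=\lim_{u\downarrow0}u^{-1}\,\E\big[F\,|\nabla\Theta|\,1_{0<\Theta<u}\big].
\]
We evaluate this by \eqref{palm} with two real entries, using $Z_n/Z_{n-2}=2\sqrt{2\pi}\,(n-2)!$ and $g\,dg=d\Theta/2$. By \eqref{kappa}, $g\kappa_T(\lambda)\to|b|(1+\|\xi R(x)\|^2)^{1/2}$ as $\lambda,\lambda'\to x$, where $b$ is the off-diagonal entry of $A$ and $\xi$ is the second row of $B$. Letting $F$ increase to $1$ on $\Sigma$ and using $\E|b|=\sqrt{2/\pi}$ gives \eqref{cross}.

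For $n=3$ the formula reads $\sqrt2\,\E[|y|\sqrt{y^2+\xi^2}]$ with $y\sim N(0,3/2)$. In polar coordinates this is $\frac{2\sqrt6}{\pi}\int_0^1\sqrt{3-u^2}\,du$, which is the stated value.

For large $n$, put $x=\sqrt n\,s$. By \eqref{pf}, $e^{-x^2}\E p(x)^2/(n-2)!=e^{-x^2}\exp_{n-2}(x^2)$, which converges in $L^1(ds)$ to $1_{|s|<1}$. Under the law biased by $p(x)^2$, the variable $n^{-1/2}(1+\|\xi R(x)\|^2)^{1/2}$ is bounded in $L^2$ by lemma \ref{lem:res}(i). By \eqref{m1} its mean tends to $\sqrt{2/\pi}\sqrt{1-s^2}$ for $|s|<1$. Hence $\E\,\mathcal C_n/n\to\frac2\pi\int_{-1}^1\sqrt{1-s^2}\,ds=1$.
\end{proof}

\begin{remark}
As is standard, the perturbation in the definition of $w(G)$ may be complex even when $G$ is real. We do not treat the variant with real perturbations. The argument also gives no rate of convergence in \eqref{law}, and it uses the Gaussian law throughout.
\end{remark}

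We turn to the two propositions.

\begin{proof}[Proof of proposition \ref{prop:global}]
All eigenvalue counts are restricted to $|z|\le3\sqrt n$, and each assertion below holds with probability tending to one. Put $\delta=10^{-3}$.

\textit{Clusters.} Suppose that a disc of radius $r$ contains three eigenvalues. If $\beta=2$ or the disc misses $\R$, then up to conjugation two of them form a planar pair. Otherwise the disc lies in one of radius $2r$ centred on $\R$, which contains an axial pair and a further eigenvalue. In both cases there is a pair with $g\le4r$ and a further eigenvalue within $4r$ of its centre. By \eqref{third} the expected number of such pairs is $O((n^{1/4}r^2)^a)=o(1)$.

By lemma \ref{lem:pairs}(i), the number of eigenvalues in a disc of diameter one has all moments bounded uniformly. A union bound shows that no unit disc contains more than $n^\delta$ eigenvalues.

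\textit{Condition numbers.} By theorem \ref{th:pf}, a single non-real eigenvalue has $\rho(\lambda)\le C$ if $\beta=2$, and $\rho(x+iy)\le C\min(1,y)$ if $\beta=1$. Summing over all eigenvalues if $\beta=2$, or over those with $|y|\ge1$ if $\beta=1$, \eqref{kmom} gives $\E\sum\kappa_G^q\le Cn^{1+q/2}$ for $q<3$. For $\beta=1$ the remaining eigenvalues satisfy $\E\sum\kappa_G^q\le Cn^{1/2+q/2}$ for $q<2$. Here we use $\E\kappa_D^q\le Cy^{-q}$ for $0<y<1$, and the fact that there are $O(\sqrt n)$ real eigenvalues on average \cite{EKS94}. Taking $q$ close to $3$ and to $2$ respectively, and using the monotonicity of $\ell^q$ norms, we obtain
\begin{equation}\label{l3}
\Big(\sum_\lambda\kappa_G(\lambda)^3\Big)^{1/3}\le n^{5/6+\delta}.
\end{equation}
In particular $\kappa_G(\lambda)\le n^{0.84}$ for all $\lambda$.

\textit{The resolvent.} Let $I_q=\int_{|z|\le5\sqrt n}\|(z-G)^{-1}\|^q\,d^2z$. Lemma \ref{lem:res}(i) with $W=1$ gives $\E I_q\le Cn^{1+q/2}$ for $q<1$. The spectral decomposition and \eqref{l3} give $I_{3/2}\le Cn^4$. H\"older's inequality, with $q$ close to $1$, now gives $I_1\le n^{3/2+\delta}$.

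The bound \eqref{global} is trivial for $|z|>4\sqrt n$. For other $z$, put $\varrho=n^{1/3}$ and average the spectral decomposition over a disc:
\[
(z-G)^{-1}=\frac1{\pi\varrho^2}\int_{|z'-z|<\varrho}(z'-G)^{-1}d^2z'+\sum_{|z-\lambda|<\varrho}\frac{P_\lambda}{z-\lambda}\Big(1-\frac{|z-\lambda|^2}{\varrho^2}\Big).
\]
The integral term has norm at most $n^{5/6+\delta}$. The terms with $|z-\lambda|<r$ differ from those in \eqref{global} by $O(n^{0.84}\varrho^{-2})$. By \eqref{l3}, H\"older's inequality and the bound on unit discs, the other terms contribute at most
\[
n^{5/6+\delta}\Big(\sum_{r\le|z-\lambda|<\varrho}|z-\lambda|^{-3/2}\Big)^{2/3}\le Cn^{5/6+2\delta}(r^{-3/2}+\varrho^{1/2})^{2/3}=O(n^{41/42+2\delta}).
\]
This is $o(n^{0.98})$.
\end{proof}

\begin{proof}[Proof of proposition \ref{prop:marks}]
Let $\mathcal Z$ be the set of the centres $\zeta_i$, together with their conjugates if $\beta=1$. By lemma \ref{lem:pairs}(ii), statements in probability about $M$ transfer between $\PP_\Lambda$ and $\Q$. Note that $\Q$ is invariant under conjugation and transposition of $M$.

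\textit{Step 1: the matrix $A$.} Group the coordinates of $A$ by pairs, with diagonal blocks $A_i$. The matrix $A$ is unitarily similar to a triangular matrix with off-diagonal entries $O_P(1)$, and eigenvalues in different groups are at least $c\sqrt n$ apart. So the unit left and right eigenvectors of $A$ for $\lambda_i$ are within $o_P(1)$ of those of $A_i$. Their supports overlap only in group $i$, so $\kappa_A(\lambda_i)=(1+o_P(1))\kappa_{A_i}(\lambda_i)$. There are three cases, in which limits of eigenvectors are understood up to a phase.
\begin{itemize}
\item If $A_i$ is triangular with off-diagonal entry $b$, then $g\kappa_{A_i}\to|b|$. The left and right eigenvectors tend to $(0,1)$ and $(1,0)^T$.
\item For a conjugate pair, $g\kappa_{A_i}=(g^2+\eta^2)^{1/2}$, and $\eta$ converges in law to the modulus of a real standard Gaussian as $y\to0$. The eigenvectors have the same limits as before.
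\item For a planar pair with $\beta=1$, we have $A_i=\left(\begin{smallmatrix}D&X\\0&D'\end{smallmatrix}\right)$ and $y\to\infty$. With $f=(i,1)/\sqrt2$, the eigenvectors of $D$ and $D'$ tend to $f$ and $f^*$, and $(\lambda-\lambda')(\lambda-D')^{-1}\to f^*f$. So $g\kappa_{A_i}-|fXf^*|\to0$, and the eigenvectors of $A_i$ tend to $(0,f)$ and $(f,0)^*$. As $ff^T=0$, the variable $fXf^*$ is a standard complex Gaussian.
\end{itemize}
Thus $(g_i\kappa_A(\lambda_i))_i\overset{d}{\to}(|b_i|)_i$. The left eigenvectors tend to deterministic vectors $\alpha_i^0$, and the rows $\alpha_i^0B$ have the joint law of the $\xi_i$.

\textit{Step 2: different resolvents are almost orthogonal.} We claim that under $\Q$, for distinct $z,z'\in\mathcal Z$,
\begin{equation}\label{orth}
\|R(z)R(z')^*\|_1+\|R(z)^*R(z')\|_1=o_P(m).
\end{equation}
Use the separated list with $\lambda_i=\zeta_i$ and $\lambda_i'=\zeta_i+1/n$, so that $z$ and $z'$ are eigenvalues of $A$. By step 1, the corresponding right eigenvectors of $T$ are asymptotically orthogonal. Since $G^T$ has the law of $G$, \eqref{palm} shows that the angle between the left eigenvectors has the same $\PP_\Lambda$-law as the angle between the right ones. This holds for almost every $\Lambda$, and then for every $\Lambda$ by continuity.

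The left eigenvectors $(\alpha_z,\alpha_zBR(z))$ have norm $O_P(\sqrt m)$ by lemma \ref{lem:res}(i). With $X=R(z)R(z')^*$, we conclude that $\alpha_zBXB^*\alpha_{z'}^*=o_P(m)$. Given $A$ and $M$, this is a Gaussian quadratic form in $B$. Its variance is $\|X\|_F^2$ if $\beta=2$, and
\[
\|X\|_F^2+|\alpha_z\alpha_{z'}^T|^2\sum_{j,l}X_{jl}\overline{X_{lj}}
\]
if $\beta=1$. If $z'\ne\bar z$, then $\alpha_z\alpha_{z'}^T\to0$ by step 1. If $z'=\bar z$, then $X$ is symmetric and the second term is non-negative. So the variance is at least $\|X\|_F^2/2$ with probability tending to one. Hypercontractivity and the Paley--Zygmund inequality give $\|X\|_F=o_P(m)$.

Let $\Pi$ project onto the top $K$ left singular vectors of $R(z)$. Then
\[
\|X\|_1\le\sqrt K\,\|X\|_F+\|(1-\Pi)R(z)\|_F\,\|R(z')\|_F.
\]
By lemma \ref{lem:res}, the last term has mean at most $Cm/\sqrt K$. Letting $K\to\infty$ bounds the first term of \eqref{orth}, and transposition gives the second.

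\textit{Step 3: a recursion for the resolvent.} Reduce $M$ to upper Hessenberg form by Householder transformations fixing $e_1$, as in \cite{T84}. Let $H_j$ be the lower right $j\times j$ corner of the result. Its first row is a vector $\gamma_j$, and below that row it equals $(\chi_{j-1}e_1,\ H_{j-1})$. Before biasing, all the $\gamma_j$ and $\chi_j$ are independent, $\gamma_j$ is standard Gaussian in $\F^j$, and $\chi_j$ is distributed as the norm of such a vector. For $z\in\mathcal Z$ define
\[
x_j=(z-H_j)^{-1}e_1,\qquad u_j=\frac1{\|x_j\|},\qquad\psi_j=\sqrt{u_{j-1}^2+\chi_{j-1}^2},\qquad\nu_j=\frac{u_{j-1}}{\psi_j}\binom{1}{\chi_{j-1}x_{j-1}}.
\]
The unit vector $\nu_j$ depends only on $H_{j-1}$ and $\chi_{j-1}$, and $(z-H_j)\nu_j=(zu_{j-1}/\psi_j-\gamma_j\nu_j)e_1$. So $\nu_j$ is parallel to $x_j$. Using also Cramer's rule for the first coordinate of $x_j$, we get
\begin{equation}\label{rec}
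u_j=\Big|\frac{z\,u_{j-1}}{\psi_j}-\gamma_j\nu_j\Big|,\qquad\frac{|\det(z-H_j)|}{u_j}=\psi_j\,\frac{|\det(z-H_{j-1})|}{u_{j-1}}.
\end{equation}

Choose $\vartheta<1$ with $|z|\le\vartheta^2\sqrt m$ on $\mathcal Z$. The determinants defining $\Q$ are affine in each $\gamma_j$ and in each $\chi_j$. For $j\ge m-\sqrt m$, \eqref{row} therefore gives $\E_\Q|\gamma_j\nu_j|\le C$ and $\Q(\chi_{j-1}<\vartheta\sqrt m)\le Ce^{-cm}$. Then \eqref{rec} yields both $\E_\Q u_j\le\sqrt m+C$ and $\E_\Q u_j\le\vartheta\,\E_\Q u_{j-1}+C$. Iterating,
\begin{equation}\label{tight}
\E_\Q u_j\le C\qquad\text{for }m-\sqrt m/2\le j\le m.
\end{equation}

Next, $|\langle\nu_m(z),\nu_m(z')\rangle|=u_m(z)u_m(z')\,|e_1^*R(z)^*R(z')e_1|$. By invariance we may replace $e_1$ in the last factor by a uniform unit vector $e$, and $\E_e|e^*Xe|\le\|X\|_1/m$ for any $X$. So this inner product is $o_P(1)$ for $z\ne z'$, by \eqref{orth} and \eqref{tight}. Passing from $j$ to $j-1$ changes its modulus by at most $C(u_{j-1}(z)^2+u_{j-1}(z')^2)/\chi_{j-1}^2$. Hence, for fixed $l$, the inner products at level $m-l$ are also $o_P(1)$.

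Fix $l$ and $K$, and choose $\varepsilon_m\to0$ slowly. With $\Q$-probability at least $1-C/K-o(1)$, we have $u_{m-l}\le K$ on $\mathcal Z$ and all these inner products are at most $\varepsilon_m$. Condition on such an $H_{m-l}$, and first run the last $l$ steps without bias. By induction the $u_j$ are bounded in every $L^q$, $\psi_j/\sqrt m\to1$ in every $L^q$, and the inner products remain $o_P(1)$. For $\beta=1$ we have $\nu_j(\bar z)=\overline{\nu_j(z)}$. So in all cases the variables $\gamma_j\nu_j(\zeta_i)$ converge to independent standard Gaussians, real for axial pairs and complex for planar pairs. By \eqref{rec}, the $u_m(\zeta_i)$ are asymptotically independent and distributed as
\[
\Big|s_i^l\,u_{m-l}(\zeta_i)+\Big(\frac{1-|s_i|^{2l}}{1-|s_i|^2}\Big)^{1/2}b_i\Big|,
\]
uniformly in the conditioning. By the second identity in \eqref{rec}, the conditional law under $\Q$ is obtained by biasing by $\prod_i\big(u_m(\zeta_i)\prod_{j>m-l}\psi_j(\zeta_i)/\sqrt m\big)^{a_i}$. This weight is uniformly integrable and differs from $\prod_iu_m(\zeta_i)^{a_i}$ by $o_P(1)$. Letting $m\to\infty$, then $l\to\infty$ and then $K\to\infty$, we obtain, jointly in $i$ under $\Q$,
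\begin{equation}\label{same}
\|R(\zeta_i)e_1\|=1/u_m(\zeta_i)\overset{d}{\to}\sqrt{1-|s_i|^2}\,/U_i.
\end{equation}

\textit{Step 4: independent vectors.} By invariance, \eqref{same} also holds for $\|R(\zeta_i)\xi\|/\sqrt m$, with one standard Gaussian $\xi\in\F^m$ common to all $i$. Put $X_z=R(z)^*R(z)/m$. Given $M$, the Laplace transform of the squares of these variables is
\[
\det\Big(1+\sum_it_iX_{\zeta_i}\Big)^{-1}\quad(\beta=2),\qquad\det\Big(1+\sum_it_i(X_{\zeta_i}+X_{\bar\zeta_i})\Big)^{-1/2}\quad(\beta=1).
\]
We have $\|X_z\|_1=O_P(1)$, and $\|X_zX_{z'}\|_1=o_P(1)$ for $z\ne z'$ by \eqref{orth}. The determinant is locally Lipschitz in trace norm, with constants independent of the dimension. So up to $o_P(1)$ the transform equals
\[
\prod_{\text{axial}}\det(1+2t_iX_{\zeta_i})^{-1/2}\prod_{\text{planar}}\det(1+t_iX_{\zeta_i})^{-1}.
\]
This is the transform obtained when the common vector is replaced by the independent vectors $\xi_i^T$. Transposing $M$ gives \eqref{m1}.

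\textit{Step 5: conclusion.} By \eqref{third} and lemma \ref{lem:pairs}(ii), with $\PP_\Lambda$-probability tending to one $M$ has no eigenvalue within $3r$ of any $\zeta_i$. Then $\|R\|_F^{1/2}$ is subharmonic on these discs. Its mean is $O(m^{1/4})$ at every point, by lemma \ref{lem:res}(i) with $\theta_1=0$. Hence
\[
\sup_{|z-\zeta_i|\le2r}\|R(z)\|_F=O_P(\sqrt n).
\]
Cauchy's estimate gives $\|R(\lambda_i)-R(\zeta_i)\|_F=O_P(g_i\sqrt n/r)=o_P(\sqrt n)$. So in \eqref{kappa} we may replace $\alpha BR(\lambda_i)$ by $\alpha_i^0BR(\zeta_i)$, which is independent of $A$. Step 1 and \eqref{m1} now give \eqref{m2}. In particular $g_i\kappa_T(\lambda_i)\ge\sqrt n/\log n$ with probability tending to one.

Finally, $P_{\lambda_i}+P_{\lambda_i'}$ is the contour integral of $(z-T)^{-1}$ over the circle $|z-\zeta_i|=r$. The triangular form in step 1 gives $\|(z-A)^{-1}\|=O_P(r^{-2})$ uniformly on this circle. Averaging over $B$ gives $\oint\|BR(z)\|\,|dz|=O_P(r\sqrt n)$. Therefore $\|P_{\lambda_i}+P_{\lambda_i'}\|=O_P(\sqrt n/r)=o_P(n^{0.65})$, and the pairs are regular.
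\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AV03} G. Akemann and G. Vernizzi. Characteristic polynomials of complex random matrix models. \textit{Nuclear Phys. B} 660, 2003.
\bibitem{AB05} R. Alam and S. Bora. On sensitivity of eigenvalues and eigendecompositions of matrices. \textit{Linear Algebra Appl.} 396, 2005.
\bibitem{ABBO11} R. Alam, S. Bora, R. Byers and M. L. Overton. Characterization and construction of the nearest defective matrix via coalescence of pseudospectral components. \textit{Linear Algebra Appl.} 435, 2011.
\bibitem{BY86} Z. D. Bai and Y. Q. Yin. Limiting behavior of the norm of products of random matrices and two problems of Geman--Hwang. \textit{Probab. Theory Related Fields} 73, 1986.
\bibitem{BGKS23} J. Banks, J. Garza-Vargas, A. Kulkarni and N. Srivastava. Pseudospectral shattering, the sign function, and diagonalization in nearly matrix multiplication time. \textit{Found. Comput. Math.} 23, 2023.
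\bibitem{BS09} A. Borodin and C. D. Sinclair. The Ginibre ensemble of real random matrices and its scaling limits. \textit{Comm. Math. Phys.} 291, 2009.
\bibitem{BD20} P. Bourgade and G. Dubach. The distribution of overlaps between eigenvectors of Ginibre matrices. \textit{Probab. Theory Related Fields} 177, 2020.
\bibitem{BKL18} P. Breiding, K. Kozhasov and A. Lerario. On the geometry of the set of symmetric matrices with repeated eigenvalues. \textit{Arnold Math. J.} 4, 2018.
\bibitem{BCL08} P. B\"urgisser, F. Cucker and M. Lotz. The probability that a slightly perturbed numerical analysis problem is difficult. \textit{Math. Comp.} 77, 2008.
\bibitem{D88} J. W. Demmel. The probability that a numerical analysis problem is difficult. \textit{Math. Comp.} 50, 1988.
\bibitem{E88} A. Edelman. Eigenvalues and condition numbers of random matrices. \textit{SIAM J. Matrix Anal. Appl.} 9, 1988.
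\bibitem{E97} A. Edelman. The probability that a random real Gaussian matrix has $k$ real eigenvalues, related distributions, and the circular law. \textit{J. Multivariate Anal.} 60, 1997.
\bibitem{EKS94} A. Edelman, E. Kostlan and M. Shub. How many eigenvalues of a random matrix are real? \textit{J. Amer. Math. Soc.} 7, 1994.
\bibitem{F18} Y. V. Fyodorov. On statistics of bi-orthogonal eigenvectors in real and complex Ginibre ensembles: combining partial Schur decomposition with supersymmetry. \textit{Comm. Math. Phys.} 363, 2018.
\bibitem{G65} J. Ginibre. Statistical ensembles of complex, quaternion, and real matrices. \textit{J. Math. Phys.} 6, 1965.
\bibitem{GSZ19} T. Gr{\o}sfjeld, B. Shapiro and K. Zarembo. On level crossing in random matrix pencils. II. Random perturbation of a random matrix. \textit{J. Phys. A} 52, 2019.
\bibitem{Gu99} O. Gu\'edon. Kahane--Khinchine type inequalities for negative exponent. \textit{Mathematika} 46, 1999.
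\bibitem{JSS21} V. Jain, A. Sah and M. Sawhney. On the real Davies' conjecture. \textit{Ann. Probab.} 49, 2021.
\bibitem{LM24} P. Lopatto and M. Meeker. Smallest gaps between eigenvalues of real Gaussian matrices. arXiv:2403.09521.
\bibitem{NP26} V. Noferini and F. Poloni. Matrix nearness problems revisited. arXiv:2610.40313.
\bibitem{SST06} A. Sankar, D. A. Spielman and S.-H. Teng. Smoothed analysis of the condition numbers and growth factors of matrices. \textit{SIAM J. Matrix Anal. Appl.} 28, 2006.
\bibitem{SJ12} D. Shi and Y. Jiang. Smallest gaps between eigenvalues of random matrices with complex Ginibre, Wishart and universal unitary ensembles. arXiv:1207.4240.
\bibitem{SW08} H.-J. Sommers and W. Wieczorek. General eigenvalue correlations for the real Ginibre ensemble. \textit{J. Phys. A} 41, 2008.
\bibitem{TV10} T. Tao and V. Vu, with an appendix by M. Krishnapur. Random matrices: universality of ESDs and the circular law. \textit{Ann. Probab.} 38, 2010.
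\bibitem{T84} H. F. Trotter. Eigenvalue distributions of large Hermitian matrices; Wigner's semi-circle law and a theorem of Kac, Murdock, and Szeg\H{o}. \textit{Adv. Math.} 54, 1984.
\bibitem{W72} J. H. Wilkinson. Note on matrices with a very ill-conditioned eigenproblem. \textit{Numer. Math.} 19, 1972.
\end{thebibliography}
\end{document}
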